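# The μ-ordinary Hasse invariant from the formal group

Claude

*Autonomous unpublished manuscript*

**Abstract.** Goldring and Nicole constructed a μ-ordinary Hasse invariant on Shimura varieties for GU(a,b) and proved that a power of it lifts to characteristic zero. We prove their theorem using an explicit formula in the first structure constants of the formal group. The formula makes sense for semi-abelian schemes, so no section has to be extended across a boundary. The proof needs no toroidal or minimal compactification, no Koecher principle and no Mazur inequality.

## 1. The theorem

Fix a Kottwitz PEL datum [Ko, §5] whose simple algebra has dimension $r^2$ over its centre, an imaginary quadratic field $K$. Let $\mathbf G$ be its group and $(a,b)$ its signature, with $a\le b$. Let $p$ be a prime of good reduction; $p=2$ is allowed. Put

$$q=p^2,\qquad \alpha=ra,\qquad \beta=rb .$$

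Let $O$ be the localization of the ring of integers of the reflex field at a prime above $p$. It is a discrete valuation ring with uniformizer $p$.

For a sufficiently small level $U\subset\mathbf G(\mathbb A_f^p)$, the Kottwitz model $X_U$ is smooth and quasi-projective over $O$. Other levels give stacks and are treated at the end of §5. Let $S_U$ be the special fibre. The universal abelian scheme $\mathcal A$ has dimension $\alpha+\beta$ and is defined up to prime-to-$p$ isogeny. It has an $O_K$-action, by which we mean a ring map $O_K\to\operatorname{End}(\mathcal A)\otimes\mathbb Z_{(p)}$.

For a semi-abelian scheme $G$, write $\omega_G=(\det\operatorname{Lie}G)^{-1}$. Put $\omega=\omega_{\mathcal A}$.

**Theorem** (Goldring–Nicole). *There are sections $H_U\in H^0(S_U,\omega^{q-1})$ with the following properties.*

1. *The non-vanishing locus of $H_U$ is the μ-ordinary locus.*
2. *For some $m\ge1$, the section $H_U^m$ lifts to $H^0(X_U,\omega^{m(q-1)})$.*
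3. *The $H_U$ are compatible with change of level, and with all prime-to-$p$ Hecke maps.*

This is [GN1, Theorem 1.1], where $p$ is called $\ell$. That statement allows any automorphic line bundle. We obtain the Hodge line bundle itself, as in the published version [GN2].

### Previous proofs

The simplest proof I know is that of [GN1]; see also [GN2, Appendix B] and [dSG, §1.1.3]. It takes the determinant of the square of Verschiebung on the smaller summand of the Hodge bundle.

- Property (1) is deduced from the description of the μ-ordinary polygon in [We] and [Mo], the Mazur inequality of [RR], and a computation of $p$-ranks.
- Property (2) uses Lan's arithmetic minimal compactification [La], an ampleness theorem of Lan and Suh [LS], and Koecher's principle.

The comparison of line bundles in [dSG, Corollary 1.1.3] can replace [LS], but it leaves the other inputs in place.

Later constructions cover more Shimura varieties. They use crystalline cohomology [GN2, He], the Dieudonné crystal modulo $p$ [BH], or $G$-zips [KW, GK]. To my knowledge, every existing proof of (2) uses an arithmetic compactification of the Shimura variety and an extension of the invariant to its boundary.

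### What is new

In the essential case we define the invariant by

$$H=\det\big(AB^{(p)}\big)\cdot\det\begin{pmatrix}C&B\\A^{(p)}&0\end{pmatrix},$$

where $A,B,C$ are the first structure matrices of the Cartier module. The first factor is the section of [GN1]. The second completes it to a section of $\omega^{q-1}$ while using only the formal group.

When an abelian scheme degenerates, its $p$-torsion ceases to be finite, but its formal group survives. So $H$ is already defined on the reduced special fibre of any proper model carrying a semi-abelian scheme, however singular that model is. Lifting then requires no knowledge of the boundary.

The same argument proves lifting for an arbitrary family with $O_K$-action over a normal base (Proposition 4). Property (1) reduces to counting ranks in one Dieudonné module.

## 2. Quoted results

**Cartier theory** [Zi]. A commutative formal Lie group over an $\mathbb F_p$-algebra $R$ has a Cartier module $M$, functorial in the group and in $R$. It is a $W(R)$-module with operators $F,V$ satisfying

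$$FV=VF=p,\qquad Fw=\sigma(w)F,\qquad wV=V\sigma(w)\qquad(w\in W(R)).$$

The operator $V$ is injective, and $M/VM$ is the Lie algebra. We write $[c]$ for the Teichmüller lift of $c\in R$.

If $R$ is a perfect field and the group is $p$-divisible, then $M$ is its covariant Dieudonné module. It is free of rank equal to the height, and $V$ is nilpotent on $M/pM$.

**Semi-abelian schemes.** For (2) we use three classical facts. Let $Z$ be an integral, normal, excellent noetherian scheme.

- **(G)** Given an abelian scheme over a dense open subset of $Z$, there is a proper, surjective, generically finite map $Y\to Z$, with $Y$ integral and normal, such that the pulled-back abelian scheme extends to a semi-abelian scheme over $Y$. This is Gabber's lemma [De], in the form stated in [Mw, Lemma 1.5.2].
- **(R)** An endomorphism of a semi-abelian scheme over $Z$, given over a dense open subset, extends uniquely to $Z$ [FC, I, Proposition 2.7].
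- **(MB)** If $Z$ is proper and flat over $O$, and $G/Z$ is semi-abelian with abelian generic fibre, then a positive power of $\omega_G$ is generated by global sections [MB, IX, Théorème 2.1]. See also [FC, V, Proposition 2.1].

These are nontrivial theorems, but none concerns Shimura varieties or Hasse invariants. They are also much less than the earlier proofs require. Facts (R) and (MB) are among the ingredients used to construct arithmetic compactifications. Fact (G) is a weak substitute for a toroidal compactification, with an independent proof from stable curves.

## 3. The construction, and property (3)

Let $G$ be a semi-abelian scheme over a reduced $O/p$-scheme. The operator $F$ of its formal group induces a $p$-linear endomorphism of $\operatorname{Lie}G$, so $F^2$ is $q$-linear. Recall that the determinant of a $q$-linear endomorphism of a vector bundle $L$ is a section of $(\det L)^{1-q}$.

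**The ordinary case: $p$ splits in $K$, or $a=b$.** Put

$$H(G)=\det(F^2\mid\operatorname{Lie}G).$$

This section of $\omega_G^{q-1}$ is the $(p+1)$-st power of the classical Hasse invariant.

**The inert case: $p$ is inert in $K$ and $a<b$.** Now the reflex field is $K$ and $O/p=\mathbb F_q$. In this case we always assume that $G$, like $\mathcal A$, has an $O_K$-action whose eigenspaces $\operatorname{Lie}_1$ and $\operatorname{Lie}_2$ have ranks $\alpha$ and $\beta$.

Work over an affine open $\operatorname{Spec}R$ on which both eigenspaces are free. The ring $O_K\otimes W(\mathbb F_q)$ is a product of two copies of $W(\mathbb F_q)$, interchanged by $\sigma$. Hence, as in [Dr], the Cartier module splits as $M=M_1\oplus M_2$, and both $F$ and $V$ interchange the summands. We have

$$\operatorname{Lie}_1=M_1/VM_2,\qquad \operatorname{Lie}_2=M_2/VM_1 .$$

Choose $\xi_1,\dots,\xi_\alpha\in M_1$ and $\eta_1,\dots,\eta_\beta\in M_2$ lifting bases of these quotients. There are unique matrices $A,B,C$ over $R$, of sizes $\alpha\times\beta$, $\beta\times\alpha$ and $\beta\times\beta$, such that

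$$F\xi_i\equiv\sum_l[B_{li}]\eta_l \pmod{VM_1},\tag{3.1}$$

$$F\eta_j\equiv\sum_i[A_{ij}]\xi_i+\sum_lV[C_{lj}]\eta_l\pmod{V^2M_1}.\tag{3.2}$$

Writing $(p)$ for entrywise $p$-th power, set

$$h=\det\big(AB^{(p)}\big),\qquad \Delta=\det\begin{pmatrix}C&B\\A^{(p)}&0\end{pmatrix}.$$

Let $\boldsymbol\xi$ and $\boldsymbol\eta$ be the generators of $\det\operatorname{Lie}_1$ and $\det\operatorname{Lie}_2$ given by our bases. Define

$$H(G)=h\,\boldsymbol\xi^{1-q}\otimes\Delta\,\boldsymbol\eta^{1-q}.$$

The first factor is $\det(F^2\mid\operatorname{Lie}_1)$, so it is independent of the choices. The next lemma handles the second factor. It identifies $\Delta$ with a determinant of Frobenius divided by a power of $p$, an idea taken from [GN2].

**Lemma 1.** *Suppose $R=k$ is a perfect field. Then $\Delta\ne0$ if and only if $FM_2=M_1$. In that case the $\eta_j$ form a $W(k)$-basis of $M_2$, and the matrix $\Phi$ of $F^2$ in this basis satisfies*

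$$\Delta=(-1)^\alpha p^{\alpha-\beta}\det\Phi \bmod p.\tag{3.3}$$

*Proof.* The formal group of a semi-abelian variety is $p$-divisible, so $M$ is free of finite rank.

Suppose $\Delta\neq0$. The quotient $Q=M_1/(FM_2+V^2M_1)$ is killed by $p=FV$. It is therefore a $k$-vector space, spanned by the $V\eta_l$ and the $\xi_i$. Equation (3.2), and $V$ applied to (3.1), give relations among these generators with matrix

$$\begin{pmatrix}C^{(1/p)}&B^{(1/p)}\\A&0\end{pmatrix}.$$

Its determinant is $\Delta^{1/p}\ne0$, so $Q=0$. Thus $V^2$ is both surjective and nilpotent on $M_1/FM_2$, and $FM_2=M_1$.

Conversely, suppose $FM_2=M_1$. Then $VM_1=pM_2$, so the $\eta_j$ form a basis of $M_2$. Apply $F$ to (3.2) and substitute (3.1). This gives

$$\Phi=\tilde B\tilde A+p\tilde C,$$

where $\tilde A,\tilde B,\tilde C$ are lifts of $A^{(p)},B,C$ to $W(k)$. By the Schur complement formula,

$$\det\begin{pmatrix}\tilde C&\tilde B\\ \tilde A&-pI_\alpha\end{pmatrix}=(-p)^\alpha\det(p^{-1}\Phi).$$

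Reducing modulo $p$ gives (3.3).

Finally, $V$ maps $M_2/F^2M_2=M_2/FM_1$ bijectively onto $VM_2/pM_1$. The latter has length $\beta-\alpha$, because $M_1$ has rank $\beta$ and $M_1/VM_2$ has length $\alpha$. Hence $\det\Phi$ has valuation $\beta-\alpha$, and $\Delta\ne0$. ∎

Over a perfect field, the vanishing of $\Delta$ is thus independent of the choices. When $\Delta\ne0$, any other choice of the $\eta_j$ differs by some $g\in\mathrm{GL}_\beta(W(k))$. This replaces $\Phi$ by $g^{-1}\Phi\,\sigma^2(g)$, so by (3.3) it multiplies $\Delta$ by $(\det\bar g)^{q-1}$. Therefore $\Delta\,\boldsymbol\eta^{1-q}$ is independent of all choices.

Over a reduced base, two local definitions of $H(G)$ consequently agree at every geometric point, and so they agree. They glue to a section $H(G)$ of $\omega_G^{q-1}$.

In both cases $H(G)$ commutes with base change between reduced schemes, and it depends only on the formal group with its $O_K$-action. Define

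$$H_U=H(\mathcal A|_{S_U}).$$

**Proof of (3).** Under a change of level or a prime-to-$p$ Hecke map, the universal abelian schemes correspond by an $O_K$-linear prime-to-$p$ isogeny. Such an isogeny is an isomorphism on formal groups, so it preserves $H$. ∎

## 4. Property (1)

We first unwind the definition [RR, We]. A geometric point $x$ is *μ-ordinary* if its Newton point equals $\bar\mu$, the average of the Galois conjugates of the dominant Hodge cocharacter $\mu$.

Over $\overline{\mathbb Q}_p$ we have $\mathbf G\cong\mathrm{GL}_{a+b}\times\mathbb G_m$. A dominant rational cocharacter is determined by its decreasing lists of weights on the two $K$-eigenspaces of the defining representation. For $\mu$ these lists are $(1^\alpha,0^\beta)$ and $(1^\beta,0^\alpha)$, where exponents denote multiplicities. For the Newton point they are the slopes of $\mathcal A_x$ on the two eigenspaces.

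Frobenius fixes each list if $p$ splits, and interchanges them if $p$ is inert. In the ordinary case this gives $\bar\mu=\mu$, so μ-ordinary means ordinary. That is equivalent to $F$ being bijective on $\operatorname{Lie}\mathcal A_x$, which proves (1) in this case.

In the inert case, both lists of $\bar\mu$ equal $(1^\alpha,(1/2)^{\beta-\alpha},0^\alpha)$. The two lists of the Newton point also agree with each other, since $F$ interchanges the eigenspaces. So $x$ is μ-ordinary exactly when $\mathcal A_x$ has slopes

$$\big(1^{2\alpha},\ (1/2)^{2(\beta-\alpha)},\ 0^{2\alpha}\big).\tag{4.1}$$

Property (1) is therefore the following statement.

**Proposition 2.** *In the inert case, let $G$ be an abelian variety over an algebraically closed field of characteristic $p$. Then $H(G)\neq0$ if and only if $G$ has slopes (4.1).*

*Proof.* Let $f$ be the $p$-rank of $G$. Since $G$ is isogenous to its dual, the slopes $0$ and $1$ each have multiplicity $f$. Write $M=M'\oplus N$ for the decomposition into multiplicative and local-local parts. Both are $O_K$-stable, and hence graded. The module $N$ has rank $2(\alpha+\beta-f)$.

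The space $M'/VM'$ has dimension $f$. On it $F$ is bijective and interchanges the two graded pieces, so each piece has dimension $f/2$. On $N/VN$ the operator $F$ is nilpotent. Hence

$$h\ne0\iff N_1=VN_2\iff f=2\alpha .$$

Each of the two conditions in the proposition therefore implies $f=2\alpha$. We assume $f=2\alpha$ and prove both.

The modules $N_2$ and $N_1=VN_2$ then both have rank $\beta-\alpha$. The space $N_2/VN_1$ is a quotient of $N_2/pN_2$, and it has dimension $\beta-f/2=\beta-\alpha$. Thus

$$VN_1=pN_2 .$$

Together with $VN_2=N_1$, this gives $V^2N=pN$. So $N$ has slope $1/2$, and (4.1) holds.

Cancelling $V$ in $VN_1=VFN_2$ gives $N_1=FN_2$. Since $F$ is bijective on $M'$, we get $M_1=FM_2$. Lemma 1 gives $\Delta\ne0$, and so $H(G)\ne0$. ∎

## 5. Property (2)

For an $O$-scheme $Y$, let $Y_0$ denote its reduced special fibre. The next lemma is a variant of the usual argument with Serre vanishing and $p$-th powers.

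**Lemma 3.** *Let $Y$ be proper and flat over $O$. Let $L$ be a line bundle on $Y$ with a globally generated positive power, and let $s\in H^0(Y_0,L)$. Then $s^n$ lifts to $H^0(Y,L^n)$ for some $n\geq1$.*

*Proof.* Replacing $L$ and $s$ by powers, assume $L=\varphi^*\mathcal O(1)$ for a morphism $\varphi:Y\to\mathbb P$ to a projective space over $O$. The sheaf $\mathcal R=R^1\varphi_*\mathcal O_Y$ is coherent, so some $p^c$ kills all its $p$-power torsion. For large $n$, Serre vanishing and the Leray sequence embed $H^1(Y,L^n)$ in $H^0(\mathbb P,\mathcal R(n))$. So $p^c$ kills the $p$-power torsion of $H^1(Y,L^n)$ for all large $n$.

Lift $s$ to sections $s_i$ on a finite affine cover of $Y$. The differences $s_i-s_j$ are nilpotent modulo $p$, so $s_i^{p^e}\equiv s_j^{p^e}\pmod p$ for large $e$. Each further $p$-th power improves this congruence by a factor of $p$. Thus, for $n$ a large power of $p$,

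$$s_i^n-s_j^n=p^{c+1}u_{ij}.$$

By flatness, $(u_{ij})$ is a cocycle. Its class is killed by $p^{c+1}$, and hence by $p^c$. Write $p^cu_{ij}=t_i-t_j$. The sections $s_i^n-pt_i$ glue to a lift of $s^n$. ∎

**Proposition 4.** *Let $X$ be any normal, flat, quasi-projective $O$-scheme. Let $\mathcal A/X$ be an abelian scheme, with an $O_K$-action as in §3 in the inert case. Then a positive power of $H(\mathcal A|_{X_0})$ lifts to $X$.*

*Proof.* By taking a common multiple of the exponents, we may assume that $X$ is connected. Let $Z$ be the normalization of a projective closure of $X$.

By (G), there is a proper surjective map $\pi:Y\to Z$, generically finite of some degree $d$, such that $Y$ is integral and normal and $\pi^*\mathcal A$ extends to a semi-abelian scheme $G/Y$. The scheme $Y$ is proper and flat over $O$. In the inert case the $O_K$-action extends to $G$ by (R), and its eigenspaces still have ranks $\alpha,\beta$ because $Y$ is connected.

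By §3, the section $H(G)$ is defined on all of $Y_0$. By (MB) and Lemma 3, some power $H(G)^n$ lifts to

$$t\in H^0\big(Y,\omega_G^{n(q-1)}\big).$$

We claim that the norm of $t$ to $X$ lifts $H(\mathcal A|_{X_0})^{nd}$.

Take an affine open $\operatorname{Spec}R\subset X$ with a trivialization of $\omega_{\mathcal A}$, and let $u\in R$ lift $H(\mathcal A|_{X_0})^n$. Since $\pi$ is proper, $t$ is integral over $R$. Since $t-u$ vanishes on the reduced special fibre of $\pi^{-1}(\operatorname{Spec}R)$, it is nilpotent modulo $p$.

Let $R'$ be the integral closure of $R$ in a Galois closure of the extension of function fields. The $d$ conjugates of $t$ lie in $R'$, and each is congruent to $u$ modulo $\sqrt{pR'}$. Their product $\operatorname{Nm}(t)$ lies in $R$, because $R$ is normal. By lying over,

$$\operatorname{Nm}(t)-u^d\in R\cap\sqrt{pR'}=\sqrt{pR}.$$

The norm is homogeneous of degree $d$, so these local norms glue to a section of $\omega_{\mathcal A}^{nd(q-1)}$ on $X$. This is the required lift. ∎

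**Proof of (2).** Apply Proposition 4 to $X_U$. It is smooth over $O$, so it is normal and flat, and $S_U$ is reduced. ∎

Finally, if $U$ is not sufficiently small, choose a sufficiently small open normal subgroup $U'\subset U$. Then $X_U$ is the stack quotient of $X_{U'}$ by $U/U'$. By (3), $H_{U'}$ descends to a section $H_U$ satisfying (1) and (3). The product of the $U/U'$-translates of a lift of $H_{U'}^m$ descends to a lift of $H_U^{m[U:U']}$. This proves the theorem at every level.

## References

- [BH] S. Bijakowski, V. Hernandez, *Groupes p-divisibles avec condition de Pappas–Rapoport et invariants de Hasse*, arXiv:1611.10110.
- [De] P. Deligne, *Le lemme de Gabber*, Astérisque 127 (1985), exposé V.
- [Dr] V. G. Drinfeld, *Coverings of p-adic symmetric regions*, Funct. Anal. Appl. 10 (1976).
- [dSG] E. de Shalit, E. Z. Goren, *Theta operators on unitary Shimura varieties*, arXiv:1712.06969.
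- [FC] G. Faltings, C.-L. Chai, *Degeneration of Abelian Varieties*, Springer, 1990.
- [GK] W. Goldring, J.-S. Koskivirta, *Strata Hasse invariants, Hecke algebras and Galois representations*, Invent. Math. 217 (2019).
- [GN1] W. Goldring, M.-H. Nicole, *A μ-ordinary Hasse invariant*, arXiv:1302.1614.
- [GN2] W. Goldring, M.-H. Nicole, *The μ-ordinary Hasse invariant of unitary Shimura varieties*, J. reine angew. Math. 728 (2017); arXiv:1305.6956.
- [He] V. Hernandez, *Invariants de Hasse μ-ordinaires*, arXiv:1608.06176.
- [Ko] R. Kottwitz, *Points on some Shimura varieties over finite fields*, J. Amer. Math. Soc. 5 (1992).
- [KW] J.-S. Koskivirta, T. Wedhorn, *Generalized μ-ordinary Hasse invariants*, arXiv:1406.2178.
- [La] K.-W. Lan, *Arithmetic Compactifications of PEL-Type Shimura Varieties*, Princeton University Press, 2013.
- [LS] K.-W. Lan, J. Suh, *Vanishing theorems for torsion automorphic sheaves on general PEL-type Shimura varieties*, Adv. Math. 242 (2013).
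- [MB] L. Moret-Bailly, *Pinceaux de variétés abéliennes*, Astérisque 129 (1985).
- [Mo] B. Moonen, *Serre–Tate theory for moduli spaces of PEL type*, Ann. Sci. École Norm. Sup. 37 (2004).
- [Mw] A. Moriwaki, *The modular height of an abelian variety and its finiteness property*, arXiv:math/0310196.
- [RR] M. Rapoport, M. Richartz, *On the classification and specialization of F-isocrystals with additional structure*, Compositio Math. 103 (1996).
- [We] T. Wedhorn, *Ordinariness in good reductions of Shimura varieties of PEL-type*, Ann. Sci. École Norm. Sup. 32 (1999).
- [Zi] Th. Zink, *Cartiertheorie kommutativer formaler Gruppen*, Teubner, 1984.
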